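\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\newcommand{\bt}{\mathit{bt}}
\newcommand{\qn}{\mathit{qn}}
\newcommand{\cp}{\mathbin{\square}}
\newcommand{\proof}{\noindent{\bf Proof \hspace{1.6ex}}}
\newcommand{\QED}{\hspace*{\fill}\rule{0.67em}{0.67em}\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Book Thickness of Hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The {\it book thickness\/} of a graph is the least number of half-planes,
joined along a line that carries the vertices, needed to hold its edges
without crossings.
Bernhart and Kainen showed in 1979 that the $d$-dimensional hypercube $Q_d$
has book thickness at most $d-1$; the earlier lower bounds known to us are
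about half as large.
We show that the book thickness of $Q_d$ is exactly $d-1$ for every $d$.
This follows from a general inequality: a bipartite graph with $n\geq4$
vertices, no $K_{2,3}$ subgraph, and book thickness $k$ has at most
$n+k(n/2-2)$ edges.
We also determine the book thickness of every Cartesian product of even
cycles, and we show that a $d$-dimensional grid with sides of at least $2d$
vertices has book thickness $2d-2$ and queue number $d-1$, for all $d\geq2$.
\end{abstract}

\section{Introduction}
\label{sect:intro}

Imagine that the processors of a parallel machine are mounted in a row, and
that the wires between them run in flat layers attached along that row. Two
wires in one layer may not cross. We are free to choose the order of the
processors, and we would like to use few layers. This is one of the problems
that led Chung, Leighton and Rosenberg \cite{CLR} to study embeddings of graphs
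in books. How many layers are needed when the machine is a hypercube?

To make the question precise, order the vertices of a graph $G$ along a line,
the {\it spine}. An edge between consecutive vertices may run along the spine.
In a {\it $k$-page layout}, every other edge is assigned to one of $k$
{\it pages}, and no page contains two edges $xy$ and $x'y'$ with $x<x'<y<y'$.
The {\it book thickness\/} $\bt(G)$ is the least $k$ for which $G$ has a
$k$-page layout \cite{BK}. It is also called the page number or stack number.
With this convention a path has book thickness 0 and a cycle has book
thickness~1. The {\it hypercube\/} $Q_d$ has vertex set $\{0,1\}^d$, with an
edge between any two vectors that differ in exactly one coordinate.

Book thickness is the most restrictive of three related parameters. The
{\it thickness\/} $\theta(G)$ is the least number of planar graphs whose union
is $G$. The {\it geometric thickness}, studied by Dillencourt, Eppstein and
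Hirschberg \cite{DEH}, requires these graphs to be drawn with straight edges on
a common point set. Requiring the points to be in convex position gives the
book thickness, for any graph that does not fit in the spine \cite{BK}.

The thickness of the hypercube was found by Kleinert \cite{Kleinert}: it is
$\lceil(d+1)/4\rceil$. For the book thickness, Bernhart and Kainen \cite{BK}
proved that
\begin{equation}
\bt(Q_d)\leq d-1, \label{eq:known}
\end{equation}
and layouts with this many pages were studied further in \cite{CLR,KHT}.
Equality holds for $d\leq4$, since $Q_3$ is not outerplanar and $Q_4$ is not
planar. The standard lower bound for a graph with $n$ vertices and $m$ edges
is $(m-n)/(n-3)$ \cite{BK}. For the hypercube this is $d/2-O(1)$. Kleinert's
formula, together with the fact that two pages form a planar graph, also gives
$d/2-O(1)$. To our knowledge it has remained open whether (\ref{eq:known}) is
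tight, even asymptotically. In this paper we show that it is tight for
every~$d$.

Our method resembles the lower bounds for geometric thickness in \cite{DEH}.
Euler's formula limits the number of edges in one layer, and the obvious bound
adds these limits over all layers. Dillencourt, Eppstein and Hirschberg improve
on it by showing that every full layer must draw on a small stock of edges near
the boundary of the drawing, and that this stock can be counted only once. In
their treatment of $K_{6,8}$ they also compare the two-coloring of a bipartite
graph with the order of the vertices around the convex hull. Our proof has analogues of both ideas,
with a stock of triangles in place of a stock of edges. A page can hold more
than $n/2-2$ diagonals of a convex $n$-gon only by forming triangular faces. In
a bipartite graph each such face rests on the boundary of the polygon. If pairs
of vertices have few common neighbors, the supply of these triangles is small,
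and it does not grow with the number of pages. In effect, a page holds only
half as many edges as the standard bound allows.

A companion to book thickness is the {\it queue number\/} $\qn(G)$ of Heath and
Rosenberg \cite{HR}. Here the vertices are again ordered, and all the edges are
divided among as few {\it queues\/} as possible, where no queue may contain two
edges $xy$ and $x'y'$ with $x<x'<y'<y$. Gregor, \v{S}krekovski and
Vuka\v{s}inovi\'c \cite{GSV} proved that, for every $\epsilon>0$,
\begin{equation}
\left(\tfrac12-\epsilon\right)d-O(1/\epsilon)<\qn(Q_d)
\leq d-\lfloor\log_2d\rfloor. \label{eq:gsv}
\end{equation}
Their lower bound is the closest precedent we know for exploiting the scarcity
of common neighbors in a linear layout of the hypercube.

Section~\ref{sect:ub} recalls the construction behind (\ref{eq:known}), in a
form that also covers grids and tori. Section~\ref{sect:lb} contains our main
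inequality. In Section~\ref{sect:cube} we deduce that $\bt(Q_d)=d-1$. In
Section~\ref{sect:grid} we obtain exact values for even tori and for grids with
long sides, and we show that the main inequality is tight up to an additive
term depending only on the number of pages. Section~\ref{sect:queue} applies
the same counting to queues. It determines the queue number of grids with long
sides, and raises the lower bound in (\ref{eq:gsv}) to $\lfloor d/2\rfloor$.
Section~\ref{sect:concl} collects the results in a table and poses some
questions.

\section{Upper Bounds}
\label{sect:ub}

The {\it Cartesian product\/} $G\cp F$ has one copy of $G$ for each vertex of
$F$. For each edge of $F$, corresponding vertices of the two copies at its ends
are joined. The product is commutative and associative, and $Q_d$ is the
product of $d$ copies of $K_2$. We write $\Delta(G)$ for the maximum degree of
$G$, and $P_r$ for the path with $r$ vertices. All paths in this paper have at
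least two vertices.

The construction in this section is due to Bernhart and Kainen \cite{BK}. We
include it so that our exact values do not depend on outside results.

\begin{lemma}
\label{lem:product}
If $F$ is a path or an even cycle, then $\bt(G\cp F)\leq\bt(G)+\Delta(F)$ for
every graph $G$.
\end{lemma}

\proof
Number the vertices of $F$ consecutively as $1,\ldots,r$, and place the
corresponding copies $G_1,\ldots,G_r$ of $G$ one after another on the spine.
Give the odd-numbered copies the order of an optimal layout of $G$, and give
the even-numbered copies the reverse order. The copies occupy disjoint
intervals, so the edges inside them fit in the spine and $\bt(G)$ pages.

Each edge of $F$ joins an odd-numbered vertex to an even-numbered one. The
edges between the two corresponding copies are therefore pairwise nested. We
distribute these bundles of edges over two new pages.
\begin{enumerate}
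\item The first page receives the bundles between $G_i$ and $G_{i+1}$ for
odd $i$.
\item The second page receives the bundles between $G_i$ and $G_{i+1}$ for
even $i$. If $F$ is a cycle, it also receives the bundle between $G_1$
and~$G_r$.
\end{enumerate}
Bundles between consecutive copies that share a page lie in disjoint intervals.
If $F$ is a cycle, then $r$ is even, and each edge between $G_1$ and $G_r$
encloses all the other bundles on its page. Hence there are no crossings. If
$F=K_2$, the second page is not used.
\QED

\begin{theorem}
\label{thm:ub}
Let $G$ be a Cartesian product of paths and even cycles. Then
$\bt(G)\leq\Delta(G)-1$. If some factor is a path with at least three vertices,
then $\bt(G)\leq\Delta(G)-2$.
\end{theorem}

\proof
The maximum degree of $G$ is the sum of the maximum degrees of its factors. A
factor $F$ has $\bt(F)=\Delta(F)-1$ if it is $K_2$ or a cycle, and
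$\bt(F)=\Delta(F)-2$ if it is a longer path. Begin with one factor, choosing a
longer path if there is one, and bring in the others one at a time by
Lemma~\ref{lem:product}.
\QED

\section{Lower Bounds}
\label{sect:lb}

\begin{theorem}
\label{thm:lb}
Let $t\geq2$, and let $G$ be a bipartite graph with $n\geq4$ vertices and $m$
edges in which no two vertices have more than $t$ common neighbors. If $G$ has
a $k$-page layout, then
\begin{equation}
m\leq\frac{tn}{2}+k\left(\frac n2-2\right). \label{eq:main}
\end{equation}
In particular, if the average degree $\delta=2m/n$ is larger than $t$, then
\begin{equation}
\bt(G)>\delta-t. \label{eq:degree}
\end{equation}
\end{theorem}

\proof
Place the vertices, in their order along the spine, at the corners of a convex
$n$-gon. By a {\it side\/} we mean a side of this polygon, whether or not it is
an edge of $G$. A side that is not an edge of $G$ is {\it missing}. By a
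{\it diagonal\/} we mean an edge of $G$ that is not a side. Each diagonal
belongs to exactly one page. Two chords of a convex polygon cross only when
their endpoints alternate, so the diagonals of one page do not cross. Let $h$
be the number of sides that are edges of $G$.

We first bound $m$ in terms of triangular faces. Suppose that page $i$ has
$c_i$ diagonals. They cut the polygon into $c_i+1$ convex faces. Each side
borders one face and each diagonal borders two, so the lengths of the faces add
up to $n+2c_i$. If $\tau_i$ of the faces are triangles, then
\[
n+2c_i\geq4(c_i+1)-\tau_i,
\]
or
\[
c_i\leq\frac n2-2+\frac{\tau_i}{2}.
\]
Put $\tau=\tau_1+\cdots+\tau_k$. Since $m=h+c_1+\cdots+c_k$, we have
\begin{equation}
m\leq k\left(\frac n2-2\right)+\frac{2h+\tau}{2}. \label{eq:faces}
\end{equation}
Thus (\ref{eq:main}) will follow once we show that
\begin{equation}
2h+\tau\leq tn. \label{eq:stock}
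\end{equation}

Because $n\geq4$, every triangular face has at least one diagonal on its
boundary. That diagonal lies on only one page, so no triple of vertices forms a
triangular face on two different pages. Hence the $\tau$ triangles have
pairwise distinct vertex sets.

Color the vertices red and blue according to the bipartition of $G$. Each of
the three segments bounding a triangular face is either an edge of $G$ or a
missing side. They cannot all be edges, because $G$ is bipartite, and at least
one is an edge, because it is a diagonal. We charge one unit for each triangle
to one of its missing sides, as follows.

\medskip
\noindent\underline{Case 1: one missing side.}
Let this side be $uv$, and let $w$ be the third vertex. Then $w$ is a common
neighbor of $u$ and $v$, so $u$ and $v$ have the same color. We charge the
triangle to $uv$.

\medskip
\noindent\underline{Case 2: two missing sides.}
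Let these sides be $uv$ and $vw$. Then $uw$ is an edge, so $u$ and $w$ have
different colors. Exactly one of $uv$ and $vw$ therefore has endpoints of
different colors. We charge the triangle to that side.

\medskip
In addition, we charge two units to each side that is an edge of $G$. The total
charge is now $2h+\tau$. There are three kinds of side.
\begin{enumerate}
\item A side that is an edge of $G$ receives its own two units and nothing
else.
\item A missing side whose endpoints have the same color is charged only in
Case~1. Different triangles charged to it have different third vertices, each
of which is a common neighbor of its endpoints. It receives at most $t$ units.
\item A missing side whose endpoints have different colors is charged only in
Case~2. A triangle charged to it contains one of the two adjacent sides, and is
determined by that side. It receives at most two units.
\end{enumerate}
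As $t\geq2$, none of the $n$ sides receives more than $t$ units. This proves
(\ref{eq:stock}), and with it (\ref{eq:main}).

To obtain (\ref{eq:degree}), take $k=\bt(G)$ and rewrite (\ref{eq:main}) as
\[
(\delta-t)\,n\leq k(n-4).
\]
The left side is positive, so $k\geq1$. The right side is then strictly less
than $kn$, and so $k>\delta-t$.
\QED

Some restriction on common neighbors is needed. The graph $K_{k,n-k}$ has a
$k$-page layout with one star on each page, and for large $n$ it has almost $n$
edges per page.

\section{The Book Thickness of $Q_d$}
\label{sect:cube}

\begin{theorem}
\label{thm:cube}
$\bt(Q_d)=d-1$ for all $d\geq1$.
\end{theorem}

The upper bound is a case of Theorem~\ref{thm:ub}. For the lower bound we need
one fact, which we state for all the products considered in this paper.

\begin{lemma}
\label{lem:codegree}
A Cartesian product of paths and even cycles is bipartite, and no two of its
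vertices have more than two common neighbors.
\end{lemma}

\proof
Two-color each factor with the residues modulo 2, and color a vertex of the
product by the sum of the colors of its coordinates. Adjacent vertices receive
different colors.

Now let $u$ and $v$ be distinct vertices. A common neighbor differs from each
of them in exactly one coordinate. If $u$ and $v$ differ in three or more
coordinates, there is no such vertex. If they differ in exactly two, a common
neighbor agrees with $u$ in one of these two coordinates, with $v$ in the
other, and with both elsewhere; there are at most two such vertices. If they
differ in exactly one coordinate, a common neighbor differs from $u$ in that
same coordinate. There are again at most two, since each factor has maximum
degree at most~2.
\QED

For $d=1$ the lower bound in Theorem~\ref{thm:cube} is trivial. For $d=2$ it
holds because a cycle does not fit in the spine. For $d\geq3$,
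Lemma~\ref{lem:codegree} allows us to apply (\ref{eq:degree}) with $t=2$ and
$\delta=d$. We obtain $\bt(Q_d)>d-2$, and since book thickness is an integer,
$\bt(Q_d)\geq d-1$. This proves Theorem~\ref{thm:cube}.

\medskip
The margin in this argument is narrow. With $k=d-2$, inequality (\ref{eq:main})
would permit all but $2(d-2)$ of the $d\,2^{d-1}$ edges of $Q_d$. This is why
the charging in Section~\ref{sect:lb} had to keep every side down to two units.

\section{Book Thickness of Grids and Tori}
\label{sect:grid}

A {\it $d$-dimensional grid\/} is a Cartesian product of $d$ paths, and a
{\it $d$-dimensional even torus\/} is a Cartesian product of $d$ even cycles.
We treat these together with mixed products. We then use one of the mixed
products to show that Theorem~\ref{thm:lb} leaves little room for improvement.

\begin{theorem}
\label{thm:grid}
Let $G$ be a Cartesian product of paths and even cycles, with maximum degree
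$\Delta\geq3$. Suppose that exactly $p$ of the factors are paths with at least
three vertices, and that these are $P_{r_1},\ldots,P_{r_p}$. Then
\[
\bt(G)=\begin{cases}
\Delta-1, & \mbox{if $p=0$,}\\[0.2em]
\Delta-2, & \mbox{if $p\geq1$ and $1/r_1+\cdots+1/r_p\leq1/2$.}
\end{cases}
\]
\end{theorem}

\proof
Theorem~\ref{thm:ub} gives both upper bounds. The average degree of a product
is the sum of the average degrees of its factors. Cycles and $K_2$ are regular,
and $P_r$ has average degree $2-2/r$. Hence $G$ has average degree
\[
\delta=\Delta-2\left(\frac1{r_1}+\cdots+\frac1{r_p}\right).
\]
By Lemma~\ref{lem:codegree}, we may use Theorem~\ref{thm:lb} with $t=2$.

If $p=0$, then $\delta=\Delta>2$, and (\ref{eq:degree}) gives
$\bt(G)>\Delta-2$.

In the second case $\delta\geq\Delta-1$. Moreover $\delta>2$: this is clear if
$\Delta\geq4$, and if $\Delta=3$ then $G=P_{r_1}\cp K_2$ and
$\delta=3-2/r_1>2$. So (\ref{eq:degree}) gives $\bt(G)>\Delta-3$.
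\QED

\begin{corollary}
\label{cor:grid}
Let $d\geq2$. Every $d$-dimensional even torus has book thickness $2d-1$. Every
$d$-dimensional grid whose factors each have at least $2d$ vertices has book
thickness $2d-2$.
\end{corollary}

\proof
Both graphs have maximum degree $2d$. The torus has $p=0$. The grid has $p=d$
and $1/r_1+\cdots+1/r_d\leq1/2$.
\QED

\begin{corollary}
\label{cor:tight}
For every $k\geq1$ there are arbitrarily large bipartite graphs with no
$K_{2,3}$ subgraph and book thickness $k$ whose numbers of vertices and edges
satisfy
\[
m=n+\frac{kn}{2}-2^k.
\]
\end{corollary}

\proof
Take $P_r\cp Q_k$ with $r\geq3$. It has $n=r2^k$ vertices and average degree
$k+2-2/r$, which gives the stated value of $m$. It is bipartite and has no
$K_{2,3}$ by Lemma~\ref{lem:codegree}, and its book thickness is $k$ by
Theorem~\ref{thm:grid}.
\QED

Thus for $t=2$ the bound (\ref{eq:main}) is within $2^k-2k$ of the truth for
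infinitely many~$n$.

\section{Queue Numbers}
\label{sect:queue}

A queue on $n$ vertices has at most $2n-3$ edges, because its edges have
distinct midpoints; see \cite{DW,HR}. To approach this limit a queue must
contain many pairs of edges that join a common vertex to two consecutive
vertices. Like the triangles of Section~\ref{sect:lb}, these pairs come from a
stock that all the queues share. The graph need not be bipartite here.

\begin{theorem}
\label{thm:queue}
Let $t\geq1$, and let $G$ be a graph with $n\geq2$ vertices and $m$ edges in
which no two vertices have more than $t$ common neighbors. Then
\begin{equation}
m\leq\left(\qn(G)+\frac t2\right)(n-1). \label{eq:queue}
\end{equation}
In particular, $\qn(G)>m/n-t/2$.
\end{theorem}

\proof
Take a layout with $\qn(G)$ queues, all nonempty, and name the vertices
$1,\ldots,n$ in order. Write each edge as a pair $(x,y)$ with $x<y$. List the
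$m_i$ edges of queue $i$ in lexicographic order. Then $x$ never decreases along
the list. Neither does $y$, since a decrease would give two nested edges. Hence
$x+y$ strictly increases, and it lies between $3$ and $2n-1$.

Call two successive edges of the list a {\it short step\/} if $x+y$ increases
by exactly one between them, and let $s_i$ be the number of short steps. Every
other step increases $x+y$ by at least two. Therefore
$2(m_i-1)-s_i\leq2n-4$, or
\begin{equation}
m_i\leq n-1+\frac{s_i}{2}. \label{eq:onequeue}
\end{equation}

The two edges of a short step join one vertex $w$ to two consecutive vertices
$z$ and $z+1$. The pair $(z,w)$ determines both edges, so it arises at most
once among all the queues. There are $n-1$ choices for $z$, and for each of
them at most $t$ choices for $w$. Thus $\sum_is_i\leq t(n-1)$. Summing
(\ref{eq:onequeue}) over the queues gives (\ref{eq:queue}). The last assertion
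follows on replacing $n-1$ by~$n$.
\QED

\begin{corollary}
\label{cor:qcube}
$\qn(Q_d)\geq\lfloor d/2\rfloor$.
\end{corollary}

\proof
By Lemma~\ref{lem:codegree} and Theorem~\ref{thm:queue}, $\qn(Q_d)>d/2-1$.
\QED

The queue number of a $d$-dimensional grid is known to be of order $d$
\cite{Wood}. When the sides are long enough, Theorem~\ref{thm:queue} gives its
exact value.

\begin{theorem}
\label{thm:qgrid}
If $d\geq2$ and $1/r_1+\cdots+1/r_d\leq1$, then
\[
\qn(P_{r_1}\cp\cdots\cp P_{r_d})=d-1.
\]
\end{theorem}

\proof
The grid has $m/n=d-(1/r_1+\cdots+1/r_d)\geq d-1$. By Lemma~\ref{lem:codegree}
and Theorem~\ref{thm:queue}, its queue number is larger than $d-2$.

The upper bound uses known constructions \cite{HR,Wood}. For $d=2$, order the
vertices $(a,b)$ by $a+b$, breaking ties by $a$. Every edge joins two
successive values of $a+b$. Consider two edges whose earlier endpoints are
$u<u'$ and whose later endpoints are $v$ and $v'$, respectively. If $u$ and
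$u'$ have different coordinate sums, then $v<v'$. If they have the same sum,
the first coordinate of $v$ is at most one more than that of $u$, hence at most
that of $u'$, and hence at most that of $v'$. So $v\leq v'$. In neither case
are the edges nested, and one queue suffices.

Each further factor costs at most one queue. To lay out $G\cp P_r$, place the
$r$ copies of $G$ one after another, all in the order of an optimal queue
layout of $G$. The copies can share their queues. The edges between copies all
have the same length, so they form one more queue.
\QED

\section{Final Remarks}
\label{sect:concl}

\begin{table}[ht]
\caption{Book thickness and queue number in dimension $d\geq2$.}
\label{tb:summary}
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Graph & Book thickness & Queue number\\\hline
Hypercube & $d-1$ & $\lfloor d/2\rfloor$ to $d-\lfloor\log_2d\rfloor$\\
Even torus & $2d-1$ & at least $d$\\
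Grid, all $r_i\geq2d$ & $2d-2$ & $d-1$\\\hline
\end{tabular}
\end{center}
{\small
{\bf Note:} The book thicknesses are from Theorem~\ref{thm:cube} and
Corollary~\ref{cor:grid}. The queue numbers are from Section~\ref{sect:queue},
except for the upper bound for the hypercube, which is from \cite{GSV}.}
\end{table}

We have shown that the layout of the hypercube given by Bernhart and Kainen
uses the fewest possible pages in every dimension, and that their construction
is also optimal for even tori and for grids with long sides.
Table~\ref{tb:summary} summarizes our results. Several questions remain.

\begin{enumerate}
\item Is $\qn(Q_d)=(1-o(1))d$? Corollary~\ref{cor:qcube} improves only the
lower-order term in (\ref{eq:gsv}), and a factor of two is left.
Theorem~\ref{thm:qgrid} shows that average degree and common neighbors alone
cannot close this gap.

\item What is the book thickness of a grid with short sides? For the product of
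$d\geq2$ copies of $P_3$, Theorems~\ref{thm:ub} and~\ref{thm:lb} show only that
it is larger than $4d/3-2$ and at most $2d-2$.

\item How many edges must be deleted from $Q_d$ before it fits in $d-2$ pages?
Theorem~\ref{thm:lb} gives a lower bound of $2(d-2)$. Is the true number
exponential in~$d$?

\item What is the geometric thickness of $Q_d$? It lies between
$\lceil(d+1)/4\rceil$ and $d-1$ for $d\geq2$. Our proof depends on convex
position, which forces every triangular face to rest on one of only $n$ sides.
For an arbitrary point set, some other common stock would have to take their
place.
\end{enumerate}

\end{document}
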